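\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Deficiency indices on $\alpha$-Grushin manifolds]{Deficiency indices and self-adjoint extensions of the curvature Laplacian on $\alpha$-Grushin manifolds of arbitrary order}
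\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near its singular set, the metric of an $\alpha$-Grushin manifold is $dx^2+|x|^{-2\alpha}h_x$. For $\alpha>-1$, and outside a critical case, Beschastnyi and Quan decided when the curvature Laplacian $\Delta-cS$ of such a metric is essentially self-adjoint. They also constructed some of its self-adjoint extensions.

We compute the deficiency indices of $\Delta-cS$ on closed $\alpha$-Grushin manifolds for all real $\alpha$ and $c$ and all smooth families $h_x$. The answer is a single formula involving the eigenvalues of the curvature Laplacians of the level sets of $x$. For $\alpha<-1$ the indices are finite, can be odd, and depend on the jet of $h_x$ of order $\lfloor -2-2\alpha\rfloor$, which is optimal. We also parametrize all self-adjoint extensions by boundary conditions, for all values of the parameters.
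\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and earlier results}

This paper is about quantum confinement on the following class of singular Riemannian manifolds, taken from~\cite{BQ}.

\begin{definition}
Let $\alpha\in\R$. Let $M$ be a manifold of dimension $n+1\geq2$, let $\cZ\subset M$ be a co-orientable embedded hypersurface, and let $g$ be a Riemannian metric on $M\setminus\cZ$. We call $(M,\cZ,g)$ an \emph{$\alpha$-Grushin manifold} if, on a tubular neighborhood of $\cZ=\{x=0\}$,
\[
g=dx^2+|x|^{-2\alpha}h_x
\]
for a smooth family $h_x$ of metrics on $\cZ$.
\end{definition}

Let $\Delta\leq0$ be the Laplace--Beltrami operator of $g$, let $S$ be the scalar curvature, and let $c\in\R$. Different values of $c$ correspond to different quantizations of the geodesic flow. We work in the Riemannian $L^2$-space with the symmetric operator
\[
A=-\Delta+cS,\qquad D(A)=C_c^\infty(M\setminus\cZ).
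\]
Since $A$ is real, its deficiency indices have a common value $d$, and $A$ is essentially self-adjoint exactly when $d=0$. The two questions raised in~\cite{BQ} can be put in the following sharper form.

\begin{center}
\textit{Question 1: What is the value of $d$?}

\smallskip
\textit{Question 2: When $d>0$, which boundary conditions at $\cZ$ make $A$ self-adjoint?}
\end{center}

For $n=\alpha=1$, Boscain and Laurent~\cite{BL} proved that $d=0$ if $c=0$, and Beschastnyi, Boscain and Pozzoli~\cite{BBP} showed that a positive $c$ destroys this. The Grushin cylinder and plane with $c=0$ were treated by separation of variables in~\cite{BP,GMP1}. The result for general manifolds is stated in terms of the number\footnote{The introduction of the arXiv version of \cite{BQ} prints the opposite sign in front of $c$. We use the sign of its Section~3, which is confirmed in Appendix~A below.}
\[
\mu=(1+\alpha n)^2-4c\,\alpha n(\alpha n+\alpha+2).
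\]

\begin{thm}[Beschastnyi--Quan \cite{BQ}]\label{thm:BQ}
Let $M$ be closed, $\cZ$ connected, $\alpha>-1$ and $\mu\neq4$. Then $d=0$ if $\mu>4$, and $d=\infty$ if $\mu<4$.
\end{thm}

The cases $\mu=4$ and $\alpha\leq-1$ are left open in~\cite{BQ}. Parts of them follow from other work. The criterion of Prandi, Rizzi and Seri~\cite{PRS}, which builds on~\cite{NN}, gives $d=0$ under a pointwise lower bound on an effective potential. It covers $\mu=4$ when $\alpha\geq-1/2$. For $\alpha=-1$ the singularity is conic, and $d$ can be read off from the classical theory~\cite{Ch,Le}.

For $\alpha<-1$ the singularity is a metric horn. Dirac-type operators on warped product horns are studied in~\cite{LP}, and Hodge Laplacians on more general incomplete cusps in~\cite{GM,GS}. For $A$ itself, Dai and Wang~\cite{DW} proved that the Friedrichs extension has discrete spectrum when $c>0$ and the cross-section has positive scalar curvature. We know of no earlier computation of $d$ for a general horn. There the variables do not separate, the operator on the cross-section may have negative eigenvalues, and its kernel may disappear as soon as $x\neq0$.

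As for Question~2, Gallone, Michelangeli and Pozzoli~\cite{GMP2} classified all extensions on the Grushin cylinder with $c=0$ and $0\leq\alpha<1$. On general manifolds with $\alpha>-1$, the paper~\cite{BQ} gives families of extensions indexed by $U(2)$. It does so for $\mu<0$ and, under further hypotheses including $\alpha\geq0$, for $0<\mu<4$. Related trace theorems for Bessel operators and semibounded wedge operators are in~\cite{Ga,KM}.

\subsection{Main results and tools}

Our only assumption is that $M$ and $\cZ$ are closed manifolds. Cutting $M$ along $\cZ$ produces a manifold with boundary $\Sigma=\cZ\sqcup\cZ$. From now on $x\geq0$ is the distance to the boundary, and $h_x$ is regarded as a metric on $\Sigma$, so that it records both sides of $\cZ$. Let
\[
\lambda_1(x)\leq\lambda_2(x)\leq\dots
\]
be the eigenvalues of $-\Delta_{h_x}+cS_{h_x}$ on $\Sigma$, repeated according to multiplicity. Thus $x^{2\alpha}\lambda_j(x)$ are the eigenvalues of the intrinsic curvature Laplacian of the level set at distance $x$ from $\cZ$.

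\begin{thm}\label{thm:main}
For all $\alpha,c\in\R$ the limits
\[
\ell_j=\lim_{x\to0+}x^{2+2\alpha}\lambda_j(x)\in[-\infty,+\infty]
\]
exist, and both deficiency indices of $\Delta-cS$ are equal to
\[
d=\#\{j\geq1:\ \mu+4\ell_j<4\}.
\]
In particular, $\Delta-cS$ is essentially self-adjoint if and only if $\mu+4\ell_1\geq4$.
\end{thm}

For $\alpha>-1$ all $\ell_j$ vanish, and we obtain Theorem~\ref{thm:BQ} together with essential self-adjointness at $\mu=4$, as expected in~\cite{BQ}. The domain of the closure in this critical case is identified in Proposition~\ref{prop:closure}. For $\alpha=-1$ we have $\ell_j=\lambda_j(0)$, which is the conic count. The main new range is $\alpha<-1$, where the answer is of a different kind.

\begin{cor}\label{cor:horn}
Let $\alpha<-1$. Let $m_-$ and $m_0$ be the numbers of negative and of zero eigenvalues of $-\Delta_{h_0}+cS_{h_0}$ on $\cZ$.
\begin{enumerate}
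\item We have $2m_-\leq d\leq2(m_-+m_0)$. If $\alpha>-3/2$, then $d$ equals the lower bound for $\mu\geq4$ and the upper bound for $\mu<4$.
\item If $n=2$ and $c$ times the Euler characteristic of $\cZ$ is negative, then $d\geq2$ for every family $h_x$.
\item The index $d$ depends on $h_x$ only through its Taylor polynomial of degree $r=\lfloor-2-2\alpha\rfloor$.
\item For every $\alpha\leq-3/2$ and $c\neq0$ there are examples with $n=4$ in which $d$ depends on the coefficient of $x^r$, and examples in which $d=1$.
\end{enumerate}
\end{cor}

When $d=1$, a boundary condition is needed on one side of $\cZ$ and none on the other.

We turn to Question~2. Write $D_{\min}$ and $D_{\max}$ for the domains of $\overline A$ and $A^*$.

\begin{thm}\label{thm:ext}
Suppose that $d>0$. Put $\cG=L^2(\Sigma)$ if $\alpha>-1$, and $\cG=\C^d$ if $\alpha\leq-1$. The limits of Wronskians in \eqref{eq:gammaedge}, respectively \eqref{eq:gammahorn}, define a surjection $(\Gamma_0,\Gamma_1):D_{\max}\to\cG\oplus\cG$ with kernel $D_{\min}$. The boundary conditions
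\begin{equation}\label{eq:bc}
\Gamma_1u-i\Gamma_0u=U(\Gamma_1u+i\Gamma_0u)
\end{equation}
give a bijection between the unitary operators $U$ on $\cG$ and the self-adjoint extensions of $\Delta-cS$.
\end{thm}

No semiboundedness or non-resonance condition is imposed. For $\alpha>-1$ and $0<\mu<4$ the boundary values are weighted leading coefficients, and we find their exact regularity. Let $e_j$ be a real orthonormal eigenbasis of $L^2(\Sigma)=L^2(\Sigma,dv_{h_0})$ belonging to the eigenvalues $\lambda_j:=\lambda_j(0)$. Set
\[
\nu=\frac{\sqrt\mu}2,\qquad J=\Big(\frac{dv_{h_x}}{dv_{h_0}}\Big)^{1/2},\qquad u_j(x)=x^{-\alpha n/2}\int_\Sigma Ju\,e_j\,dv_{h_0}.
\]

\begin{thm}\label{thm:trace}
Let $\alpha>-1$, $0<\mu<4$ and $s=(1-\nu)/(1+\alpha)$. The formula
\[
a_\pm(u)=\sum_j\Big(\lim_{x\to0+}x^{-1/2\mp\nu}u_j(x)\Big)e_j
\]
defines bounded surjections $a_-:D_{\max}\to H^{-s}(\Sigma)$ and $a_+:\ker a_-\to H^s(\Sigma)$. The kernel of $a_-$ is the domain of a self-adjoint extension with compact resolvent, and the kernel of $a_+$ is $D_{\min}$.
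\end{thm}

The proofs use no pseudodifferential calculus and do not rely on~\cite{BQ}. The terms that prevent separation of variables are in general unbounded on the maximal domain, but they are small on the minimal domain. For $\alpha>-1$ this follows from a scaling argument, in the spirit of the normal operator methods of~\cite{GKM,BQ}. For $\alpha\leq-1$ we first project onto the low eigenspaces of the moving cross-section, as in the Born--Oppenheimer method. We show that this projection loses no boundary data, which reduces both questions to a finite system of ordinary differential equations.

\subsection{Plan of the paper}

Section~\ref{sec:tools} collects the tools, including two one-dimensional lemmas whose proofs are deferred to Section~\ref{sec:proofs}. Section~\ref{sec:domains} studies the closure and the adjoint and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:horn}. Theorems~\ref{thm:ext} and~\ref{thm:trace} are proved in Section~\ref{sec:ext}. Appendix~A contains the curvature computation.

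\section{Principal tools}\label{sec:tools}

Inner products are linear in the first argument, and a prime denotes $\p_x$. We fix a collar $(0,x_0]\times\Sigma$ with $x_0<1$. A \emph{cutoff} is a function in $C_c^\infty([0,x_0))$ with values in $[0,1]$ that equals $1$ near $0$.

\subsection{The normal form}

\begin{lem}\label{lem:normal}
On the collar, the unitary map $u\mapsto x^{-\alpha n/2}Ju$ onto $L^2(dx;L^2(\Sigma))$ transforms $A$ into
\begin{equation}\label{eq:P}
P=-\p_x^2+\cV(x),\qquad \cV(x)=\frac{\kappa}{x^2}+x^{2\alpha}L(x)+\frac{w}{x},\qquad\kappa=\frac{\mu-1}4.
\end{equation}
Here $w\in C^\infty([0,x_0]\times\Sigma)$ is real, and $L(x)=J(-\Delta_{h_x}+cS_{h_x})J^{-1}$.
\end{lem}

The proof is in Appendix~A. We make this identification throughout, so that $u_j(x)=\la u(x),e_j\ra$. The operators $L(x)$ are real, elliptic and self-adjoint on $L^2(\Sigma)$. They depend smoothly on $x\in[0,x_0]$ and have eigenvalues $\lambda_j(x)$.

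\subsection{The asymmetry form and its stability}\label{subsec:form}

For scalar or $L^2(\Sigma)$-valued functions of $x$, put
\[
[u,v](x)=\la u'(x),v(x)\ra-\la u(x),v'(x)\ra,
\]
and write $[u,v](0)$ for the limit as $x\to0+$. Elliptic regularity gives $D_{\max}\subset H^2_{\rm loc}(M\setminus\cZ)$. Hence multiplication by a cutoff $\chi$ is bounded in the graph norm, and $(1-\chi)D_{\max}\subset D_{\min}$. By Green's formula the asymmetry form is
\[
\omega(u,v):=\la Au,v\ra-\la u,Av\ra=[u,v](0),\qquad u,v\in D_{\max}.
\]
Its radical is $D_{\min}$, and $\dim D_{\max}/D_{\min}=2d$. The self-adjoint domains are the subspaces of $D_{\max}$ that equal their $\omega$-orthogonal complement.

All this applies to any real, symmetric, elliptic operator of second order on $M\setminus\cZ$ that has the form $-\p_x^2+(\text{tangential operator})$ on the collar. Two such operators that agree near $x=0$ have the same $D_{\max}$, $D_{\min}$ and $\omega$, and equivalent graph norms.

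The index of a semi-Fredholm operator is stable under small and under compact perturbations~\cite[\S IV.5]{Ka}. We shall use this directly, and also through the following standard consequence.

\begin{lem}\label{lem:stable}
Let $T$ and $W$ be symmetric on a common dense domain, with $\|Wu\|\leq\frac12\|Tu\|+C\|u\|$. Then the closures of $T$ and $T+W$ have the same domain and the same deficiency indices.
\end{lem}

\begin{proof}
The graph norms are equivalent. For large $\tau$, the operators $T+tW\pm i\tau$ with $0\leq t\leq1$ are bounded below on $D(\overline T)$ with its graph norm. So their index does not depend on $t$.
\end{proof}

\subsection{One-dimensional operators}\label{subsec:1d}

Recall that $T=-\p_x^2+V$ is in the \emph{limit circle} case at $0$ if all solutions of $Tf=0$ are square integrable near $0$. Otherwise it is in the \emph{limit point} case, and then $[f,\tilde f](0)=0$ whenever $f,\tilde f,Tf,T\tilde f$ are square integrable near $0$.

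\begin{lem}\label{lem:scalar}
Let $\alpha\in\R$, let $m$ be real-valued and analytic near $0$, and let $T=-\p_x^2+V$ with $V=\kappa x^{-2}+x^{2\alpha}m(x)$. Then $\gamma=\lim_{x\to0+}x^2V$ exists in $[-\infty,+\infty]$, and the following hold.
\begin{enumerate}
\item If $\gamma$ is finite, every solution of $Tf=0$ satisfies $|f|+x|f'|=O\big(x^{1/2-\re\sqrt{\gamma+1/4}-\delta}\big)$ for every $\delta>0$.
\item $T$ is in the limit circle case at $0$ if and only if $\gamma<3/4$.
\item For small $\eps$ and $f\in C_c^\infty(0,\eps)$ we have $\|f'\|\leq C\eps^{1/2}\|Tf\|$, with $C$ independent of $\eps$.
\end{enumerate}
\end{lem}

In the rest of this subsection $\alpha>-1$. Put
\[
b=1+\alpha,\qquad\rho_j=\max(1,\lambda_j)^{1/(2b)},\qquad B=-\p_x^2+\kappa x^{-2},\qquad T_j=B+\lambda_jx^{2\alpha}.
\]
The norm of $H^s(\Sigma)$ is equivalent to $(\sum_j\rho_j^{2bs}|\la\theta,e_j\ra|^2)^{1/2}$. We take $\nu\in[0,\infty)\cup i(0,\infty)$ and write $\nu_0=\re\nu$. Define
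\[
\Phi(z)=\sum_{k\geq0}\frac{(z/4b^2)^k}{k!\,(1+\nu/b)_k},\qquad\zeta=\frac{(2b)^{-\nu/b}}{\Gamma(1+\nu/b)},
\]
where $(\cdot)_k$ is the rising factorial. In terms of modified Bessel functions, $\zeta t^{1/2+\nu}\Phi(t^{2b})=t^{1/2}I_{\nu/b}(t^b/b)$. The equation $T_jf=0$ has the nonzero real solutions
\begin{equation}\label{eq:solutions}
\begin{aligned}
\phi_j(x)&=\rho_j^{-3/2}\re\big(\zeta(\rho_jx)^{1/2+\nu}\Phi(\lambda_jx^{2b})\big)&&\text{for all }j,\\
k_j(x)&=b^{-1}\rho_j\,x^{1/2}K_{\nu/b}\big((\rho_jx)^b/b\big)&&\text{if }\lambda_j\geq1.
\end{aligned}
\end{equation}
The identity $I'(z)K(z)-I(z)K'(z)=1/z$ gives $[\phi_j,k_j]=1$. For the finitely many $j$ with $\lambda_j<1$, let $k_j$ be any real solution with $[\phi_j,k_j]=1$. If $\mu<4$, then Lemma~\ref{lem:scalar}(2), scaling and the exponential decay of $K_{\nu/b}$ give
\begin{equation}\label{eq:kbound}
\sup_j\|k_j\|_{L^2(0,1)}<\infty.
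\end{equation}

\begin{lem}\label{lem:uniform}
Let $\alpha>-1$, $\mu\in\R$ and $\max(1,-2\alpha)<\sigma<2$. There is a constant $C$ such that, for all $j$ and all $f\in C_c^\infty(0,1)$,
\[
\rho_j^{2b}\|x^{2\alpha}f\|+\|x^{-\sigma}f\|\leq C\|T_jf\|.
\]
\end{lem}

We never need the endpoint weight $\sigma=2$. This is why $\mu=4$ requires no separate treatment.

\section{Natural domains and deficiency indices}\label{sec:domains}

\subsection{The closure for $\alpha>-1$}\label{subsec:closure}

Write $P=P_0+R$, where
\[
P_0=B+x^{2\alpha}L(0),\qquad R=x^{2\alpha}(L(x)-L(0))+w/x.
\]
Fix a cutoff $\chi$ equal to $1$ on an interval $[0,x_1]$, and a cutoff $\psi$ supported in $[0,x_1)$. For small $\eps>0$ let $\chi_\eps(x)=\chi(x/\eps)$, and put
\[
A_0=A-\chi R,\qquad A_\eps=A_0+\chi_\eps R.
\]
These operators are real and symmetric. They are elliptic, being convex combinations of $P$ and $P_0$ for each $x$. We have $A_0=P_0$ for $x<x_1$, and $A_\eps=A$ near $x=0$.

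Let $\omega_0$ be the asymmetry form of $A_0$. If $u,v\in D_{\max}(A_0)$ are supported in $x<x_1$, then $(A_0u)_j=T_ju_j$, and Parseval's identity gives
\begin{equation}\label{eq:modes}
\omega_0(u,v)=\sum_j[u_j,v_j](0).
\end{equation}

\begin{prop}\label{prop:closure}
Let $\alpha>-1$. Then $D_{\min}=D_{\min}(A_0)$, and this space embeds compactly in $L^2$. If $\mu<4$, then $d=\infty$. If $\mu\geq4$, then $d=0$, and $D_{\min}$ consists of those $u\in L^2\cap H^2_{\rm loc}$ for which $Bu$ and $x^{2\alpha}L(0)u$ are both square integrable on the collar.
\end{prop}

\begin{proof}
Let $u\in C_c^\infty(M\setminus\cZ)$. Applying Lemma~\ref{lem:uniform} to each $\psi u_j$ and summing the squares, we get
\begin{equation}\label{eq:apriori}
\|x^{2\alpha}\psi u\|_{L^2(dx;H^2(\Sigma))}+\|x^{-\sigma}\psi u\|\leq C\|P_0\psi u\|\leq C'(\|A_0u\|+\|u\|).
\end{equation}
Since $\|(L(x)-L(0))\theta\|\leq Cx\|\theta\|_{H^2(\Sigma)}$, it follows that
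\begin{equation}\label{eq:small}
\|\chi_\eps Ru\|\leq C\eps^{\sigma-1}(\|A_0u\|+\|u\|),
\end{equation}
with $C$ independent of $\eps$. For small $\eps$, Lemma~\ref{lem:stable} shows that $A_0$ has the same minimal domain and deficiency indices as $A_\eps$, hence as $A$. Both estimates extend to $D_{\min}$. By \eqref{eq:apriori}, a bounded subset of $D_{\min}$ has uniformly small $L^2$-mass near $x=0$, so Rellich's compactness theorem gives the compact embedding.

Lemma~\ref{lem:scalar} applies to each $T_j$ with $\gamma=\kappa$. If $\mu<4$, the functions $\psi\phi_je_j$ and $\psi k_je_j$ lie in $D_{\max}(A_0)$, and $\omega_0(\psi\phi_ie_i,\psi k_je_j)=\delta_{ij}$. Thus $d=\infty$. If $\mu\geq4$, every $T_j$ is in the limit point case, so \eqref{eq:modes} vanishes and $d=0$. In that case the space described in the statement contains $D_{\min}$ by \eqref{eq:apriori}, and it is contained in $D_{\max}(A_0)=D_{\min}$.
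\end{proof}

\subsection{The adjoint for $\alpha\leq-1$}\label{subsec:adjoint}

Choose $N\geq1$ with $\lambda_N<\lambda_{N+1}$ and $\lambda_{N+1}>|\kappa|+3$. Shrink $x_0$ so that both inequalities persist for $0\leq x\leq x_0$, and so that $x|w|\leq1$. Let $\Pi(x)$ be the spectral projection of $L(x)$ for its first $N$ eigenvalues. By the Riesz formula and elliptic regularity, it has a real kernel that is smooth in all variables. Since $x^{2\alpha}\geq x^{-2}$,
\begin{equation}\label{eq:gap}
\la\cV(x)\theta,\theta\ra\geq2x^{-2}\|\theta\|^2\qquad\text{if }\theta\in H^2(\Sigma),\ \Pi(x)\theta=0.
\end{equation}

Take a smooth real orthonormal frame of $\ran\Pi(x)$, viewed as an isometry $\iota(x):\C^N\to L^2(\Sigma)$. Then $\iota^*L\iota$ is a smooth family of real symmetric matrices. Consider one of its Taylor polynomials at $0$ of order at least $-2\alpha$. By Rellich's perturbation theorem, an analytic family of real symmetric matrices is diagonalized by an analytic family of orthogonal matrices~\cite[\S II.6]{Ka}. After rotating the frame we may therefore assume that
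\[
\iota^*L\iota=\diag(m_1(x),\dots,m_N(x))+O(x^{1-2\alpha}),
\]
where the $m_j$ are analytic and are numbered increasingly for small $x>0$. The min-max principle gives $\lambda_j(x)=m_j(x)+O(x^{1-2\alpha})$. Hence all the limits $\ell_j$ exist, and
\begin{equation}\label{eq:limits}
\ell_j=\lim_{x\to0+}x^{2+2\alpha}m_j(x)\quad(j\leq N),\qquad\kappa+\ell_j>3/4\quad(j>N).
\end{equation}

The compression $\cP=\iota^*P\iota$ is a real, formally symmetric system of ordinary differential operators. It has the form
\begin{equation}\label{eq:system}
\cP=\cP_0+W_1(x)\p_x+x^{-1}W_0(x),\qquad\cP_0=\diag\big(-\p_x^2+\kappa x^{-2}+x^{2\alpha}m_j(x)\big),
\end{equation}
with bounded matrices $W_0$ and $W_1$. Since $L(x)$ commutes with $\Pi(x)$,
\begin{equation}\label{eq:coupling}
P\iota f=\iota\cP f+\cC f,\qquad\cC f=(1-\Pi)\big(-2\iota'f'-\iota''f+x^{-1}w\,\iota f\big).
\end{equation}
The large factor $x^{2\alpha}$ does not occur in $\cC$. So the formal adjoint $\cC^\dagger$ satisfies
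\begin{equation}\label{eq:Cdagger}
|\cC^\dagger z(x)|\leq C\big(\|z'(x)\|+x^{-1}\|z(x)\|\big),\qquad\text{and}\qquad\iota^*Pz=\cC^\dagger z\ \text{ if }\Pi z=0.
\end{equation}

Let $\cD$ be the space of $f\in L^2((0,x_0);\C^N)$ that vanish near $x_0$ and satisfy $\cP f\in L^2$. The asymmetry form of $\cP$ on $\cD$ is $[\iota f,\iota\tilde f](0)$. Let $\cQ$ be the quotient of $\cD$ by the radical of this form.

\begin{prop}\label{prop:reduction}
For any cutoff $\chi$, the map $u\mapsto\iota^*\chi u$ induces an isomorphism $D_{\max}/D_{\min}\to\cQ$ that preserves the asymmetry forms.
\end{prop}

\begin{proof}
Let $D^c$ consist of the $u\in D_{\max}$ that are supported in the collar and vanish near $x_0$. Since $D_{\max}=D^c+D_{\min}$, it suffices to show that $\iota^*$ maps $D^c$ onto $\cD$ and preserves the forms. For $u\in D^c$ write $u=\iota f+v$, with $f=\iota^*u$ and $\Pi v=0$. Both $f$ and $v$ are in $L^2\cap H^2_{\rm loc}$.

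\emph{Step 1: $v'$ and $v/x$ are in $L^2$, and $f\in\cD$.} We use an Agmon-type identity, as in~\cite{NN,PRS}. For small $a,\delta>0$ put
\[
\eta=\min\big(1,(x-a)_+/\delta\big),\qquad X^2=\|(\eta v)'\|^2+2\|\eta v/x\|^2,\qquad Y=\|\eta'v\|.
\]
Integration by parts and \eqref{eq:gap} give
\[
\re\la Pv,\eta^2v\ra=\|(\eta v)'\|^2-\|\eta'v\|^2+\la\cV\eta v,\eta v\ra\geq X^2-Y^2.
\]
On the other hand, by \eqref{eq:coupling} and \eqref{eq:Cdagger},
\[
|\la Pv,\eta^2v\ra|=|\la Pu,\eta^2v\ra-\la f,\cC^\dagger(\eta^2v)\ra|\leq C_u(X+Y),
\]
where $C_u=C(\|Pu\|+\|u\|)$. Hence $X\leq Y+C_u$.

As $a\to0$, the quantity $Y$ converges to its finite value at $a=0$. By Fatou's lemma, $X\leq Y+C_u<\infty$ also holds for $a=0$. But then $|\eta'|\leq\eta/x$, so $Y\leq X/\sqrt2$ and $X\leq4C_u$. Letting $\delta\to0$ gives $v',v/x\in L^2$. Finally, $\cP f=\iota^*Pu-\cC^\dagger v\in L^2$.

\emph{Step 2: the forms agree.} Let $\tilde u=\iota\tilde f+\tilde v$ be another element of $D^c$. Differentiating $\iota^*\tilde v=0$ gives $[\iota f,\tilde v]=2\la\iota'f,\tilde v\ra$, and similarly for $[v,\iota\tilde f]$. Thus, for each $x$,
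\[
\big|[u,\tilde u]-[\iota f,\iota\tilde f]\big|\leq C\big(|f|+\|v'\|\big)\|\tilde v\|+C\big(|\tilde f|+\|\tilde v'\|\big)\|v\|.
\]
By Step~1 the right side is integrable with respect to $dx/x$. The left side has a limit at $0$, so that limit is zero.

\emph{Step 3: surjectivity.} Let $f\in\cD$. Consider the test functions $z$ on the open collar with $\Pi z=0$. By \eqref{eq:gap} they satisfy $\la Pz,z\ra\geq\|z'\|^2+2\|z/x\|^2$. By \eqref{eq:Cdagger}, the functional $z\mapsto\la f,\cC^\dagger z\ra$ is therefore continuous in the norm $\la Pz,z\ra^{1/2}$. The Riesz representation theorem in the completion gives a function $v$ with $\Pi v=0$ and $v',v/x\in L^2$ such that
\[
\la v,Pz\ra=-\la f,\cC^\dagger z\ra\qquad\text{for all such }z.
\]
Put $u=\iota f+v$. For these $z$, and for $\xi\in C_c^\infty((0,x_0);\C^N)$,
\[
\la u,Pz\ra=0,\qquad\la u,P\iota\xi\ra=\la f,\cP\xi\ra+\la v,\cC\xi\ra=\la\cP f+\cC^\dagger v,\xi\ra.
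\]
Every test function has the form $\iota\xi+z$, so $Pu=\iota(\cP f+\cC^\dagger v)\in L^2$. Multiplying $u$ by a cutoff equal to $1$ on the support of $f$ gives a preimage of $f$ in $D^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\alpha>-1$ all $\ell_j$ vanish, and Proposition~\ref{prop:closure} gives the claim. Let $\alpha\leq-1$, and let $d'$ be the number of $j$ with $\mu+4\ell_j<4$, that is, with $\kappa+\ell_j<3/4$. We combine \eqref{eq:system}, Lemma~\ref{lem:scalar}(3) and Hardy's inequality $\|f/x\|\leq2\|f'\|$. After shrinking $x_0$ once more, they give
\begin{equation}\label{eq:odesmall}
\|f\|+\|(\cP-\cP_0)f\|\leq\tfrac12\|\cP_0f\|,\qquad f\in C_c^\infty((0,x_0);\C^N).
\end{equation}
The endpoint $x_0$ is regular. So each diagonal entry of $\cP_0$ has deficiency indices $2$ or $1$, according as it is in the limit circle or the limit point case at $0$. By Lemma~\ref{lem:scalar}(2) and \eqref{eq:limits}, the deficiency indices of $\cP_0$ equal $N+d'$. By Lemma~\ref{lem:stable}, so do those of $\cP$.

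The maximal domain of $\cP$ modulo its minimal domain thus has dimension $2N+2d'$. This quotient is the direct sum of $\cQ$ and the $2N$-dimensional space of Cauchy data at $x_0$. Hence $\dim\cQ=2d'$, and Proposition~\ref{prop:reduction} gives $d=d'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horn}]
(1) At $x=0$, each eigenvalue on $\cZ$ occurs twice on $\Sigma$. If $\pm\lambda_j>0$, then $\ell_j=\pm\infty$. If $\lambda_j=0$, then $\lambda_j(x)=O(x)$, which gives $\ell_j=0$ when $\alpha>-3/2$.

(2) By the Gauss--Bonnet theorem the constant function has negative energy, so $m_-\geq1$.

(3) By min-max, a smooth change of $h_x$ of size $O(x^{r+1})$ changes each $\lambda_j(x)$ by $O(x^{r+1})$. Since $r+1>-2-2\alpha$, the limits $\ell_j$ are unchanged.

(4) Let $\cZ$ be the product of the unit sphere $\mathbb S^2$ and a closed connected hyperbolic surface $F$, and let $M=\mathbb S^1\times\cZ$. In the signed coordinate $x$, take
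\[
h_x=(1+\tau x^k)^{-1}g_{\mathbb S^2}+g_F,\qquad1\leq k\leq r,\quad\tau\in\R,
\]
near $\cZ$, and extend $g$ arbitrarily. Then $S_{h_x}=2\tau x^k$. The lowest eigenvalues on the two sides are $2c\tau(\pm1)^k|x|^k$, and all other eigenvalues have positive limits. Since $k\leq-2-2\alpha$, for large $|\tau|$ a side contributes $1$ to $d$ if $c\tau(\pm1)^k<0$, and $0$ otherwise.

So for large $|\tau|$ and even $k$, the index is $0$ or $2$ according to the sign of $c\tau$. For large $|\tau|$ and odd $k$ it is $1$, whereas it is even for $\tau=0$. The choices $k=r$ and $k=1$ prove the two claims.
\end{proof}

\section{Self-adjoint extensions}\label{sec:ext}

\subsection{Boundary triples}

We use the following classical result~\cite[Chapter~3]{GG}. Let $\cG$ be a Hilbert space, and let $(\Gamma_0,\Gamma_1):D_{\max}\to\cG\oplus\cG$ be a linear surjection such that
\begin{equation}\label{eq:green}
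\omega(u,v)=\la\Gamma_1u,\Gamma_0v\ra-\la\Gamma_0u,\Gamma_1v\ra.
\end{equation}
Then its kernel is $D_{\min}$, and \eqref{eq:bc} is a bijection between unitary operators on $\cG$ and self-adjoint extensions. To prove Theorem~\ref{thm:ext} it is therefore enough to construct such maps.

\subsection{Construction of the boundary values}

\subsubsection{Case $\alpha\leq-1$}

Here we pair $u$ with solutions of the system \eqref{eq:system}.

\begin{proof}[Proof of Theorem~\ref{thm:ext} for $\alpha\leq-1$]
By \eqref{eq:odesmall}, $\|f\|\leq\|\cP f\|$ on test functions. So $0$ is a point of regular type for $\cP$, and the square integrable solutions of $\cP f=0$ on $(0,x_0)$ form a space of dimension $N+d$. The bracket $[\iota f,\iota\tilde f]$ is independent of $x$ and nondegenerate on the $2N$-dimensional space of all solutions. On the square integrable ones its rank is therefore at least $(N+d)-(N-d)=2d$.

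Since $\cP$ is real, there are real square integrable solutions $p_1,\dots,p_d,q_1,\dots,q_d$ with
\[
[\iota p_i,\iota q_j]=\delta_{ij},\qquad[\iota p_i,\iota p_j]=[\iota q_i,\iota q_j]=0.
\]
After multiplication by a cutoff they are independent in $\cQ$, hence form a basis of it. Define
\begin{equation}\label{eq:gammahorn}
\Gamma_0u=\big(-[\Pi u,\iota p_j](0)\big)_{j=1}^d,\qquad\Gamma_1u=\big([\Pi u,\iota q_j](0)\big)_{j=1}^d.
\end{equation}
These are the coordinates of $\iota^*\chi u\in\cQ$ along the $q_j$ and the $p_j$ respectively. Surjectivity and \eqref{eq:green} now follow from Proposition~\ref{prop:reduction}.
\end{proof}

\subsubsection{Case $\alpha>-1$, $\mu<4$}

We keep the notation of Subsections~\ref{subsec:1d} and~\ref{subsec:closure}. We first build one self-adjoint domain by adding to $D_{\min}$ the range of an extension operator, as is done for Friedrichs domains in~\cite{KM}. For $\theta=\sum\theta_je_j\in L^2(\Sigma)$ put
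\[
E_0\theta=\sum_j\theta_j\,\psi(\rho_jx)\phi_j(x)\,e_j,\qquad
E_1\theta=\sum_j\theta_j\,\psi(\rho_jx)\,\rho_j^{-5/2}\re\Big(\frac{\zeta(\rho_jx)^{3/2+\nu}}{1+2\nu}\Big)e_j.
\]
Let $w_0=w|_{x=0}$ and $E=E_0+w_0E_1$. The correction $w_0E_1$ cancels the leading part of $x^{-1}wE_0\theta$, which need not be square integrable when $\mu\leq0$.

\begin{lem}\label{lem:E}
The maps $E_0:L^2(\Sigma)\to D_{\max}(A_0)$ and $E:L^2(\Sigma)\to D_{\max}$ are bounded. As maps into $L^2$, the operators $E_0$, $E$ and $AE-A_0E_0$ are compact.
\end{lem}

\begin{proof}
It suffices to prove estimates for finite sums $\theta$. Write $t=\rho_jx$. The $j$-th summands are supported in $t\leq1$, and $\lambda_j\rho_j^{-2b}$ takes only finitely many values. Hence $\|E_0e_j\|+\|E_1e_j\|\leq C\rho_j^{-2}$. Since $T_j\phi_j=0$, we also have $\|P_0E_0e_j\|\leq C$. Different modes are orthogonal, so $E_0$ and $E$ are compact into $L^2$, and $A_0E_0$ is bounded. Next,
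\begin{align*}
PE-P_0E_0={}&x^{2\alpha}(L(x)-L(0))E_0+x^{2\alpha}L(x)w_0E_1+w_0\big(x^{-1}E_0+BE_1\big)\\
&+x^{-1}(w-w_0)E_0+x^{-1}ww_0E_1.
\end{align*}
As maps $H^2(\Sigma)\to L^2(\Sigma)$, we have $L(x)-L(0)=O(x)$ and $L(x)w_0=O(1)$. For the third term we use $Bx^{3/2+\nu}=-(1+2\nu)x^{-1/2+\nu}$ and $\Phi(z)=1+O(z)$. It follows that each of the five terms, applied to $\theta$, has squared norm at most $C\sum_j|\theta_j|^2\|G_j\|_{L^2(dx)}^2$. Here $G_j$ vanishes for $t>1$, and for $t\leq1$
\[
G_j=\rho_j^{-1/2}t^{2\alpha+3/2}\ \text{ (first three terms)},\qquad G_j=\rho_j^{-3/2}t^{1/2}\ \text{ (last two terms)}.
\]
Since $2\alpha+3/2>-1/2$, we have $\|G_j\|\leq C\rho_j^{-1}\to0$. This proves the remaining claims.
\end{proof}

\begin{prop}\label{prop:reference}
The restriction $A_D$ of $A^*$ to $D=D_{\min}+\ran E$ is self-adjoint and has compact resolvent. The map $(v,\theta)\mapsto u=v+E\theta$ is an isomorphism $D_{\min}\oplus L^2(\Sigma)\to D$, and
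\begin{equation}\label{eq:theta}
\theta_j=[u_j,k_j](0).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: symmetry.} Since $\nu_0<1$ and $\rho_j\geq1$, we have for each $x$
\begin{equation}\label{eq:pointwise}
\|E_l\theta(x)\|+x\|(E_l\theta)'(x)\|\leq Cx^{l+1/2+\nu_0}\|\theta\|,\qquad l=0,1.
\end{equation}
The functions $\psi(\rho_jx)\phi_j$ are real, so $[E_0\theta,E_0\tilde\theta]=0$, and hence $[E\theta,E\tilde\theta]=O(x)$. Thus $\omega$ vanishes on $D$, and $\omega_0$ vanishes on $D^0=D_{\min}+\ran E_0$.

For $v\in D_{\min}=D_{\min}(A_0)$ we have $[v_j,k_j](0)=\omega_0(v,\psi k_je_j)=0$. By \eqref{eq:pointwise} and Lemma~\ref{lem:scalar}(1), we also have $[(w_0E_1\theta)_j,k_j](0)=0$. So \eqref{eq:theta} holds both for $u=v+E\theta$ and for $u=v+E_0\theta$. In either case $u$ determines $(v,\theta)$.

\emph{Step 2: $A_0$ is self-adjoint on $D^0$.} Let $u\in D_{\max}(A_0)$ be $\omega_0$-orthogonal to $D^0$. We may assume that $u$ is supported in $x<x_1$. Pairing with $E_0e_j$ gives $[u_j,\phi_j](0)=0$. The numbers $\theta_j=[u_j,k_j](0)=\la T_ju_j,k_j\ra$ are square summable by \eqref{eq:kbound}. Then $z=u-E_0\theta$ satisfies $[z_j,\phi_j](0)=[z_j,k_j](0)=0$ for all $j$. The identity
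\[
[f,\tilde f]=[f,\phi_j]\,\overline{[\tilde f,k_j]}-[f,k_j]\,\overline{[\tilde f,\phi_j]}
\]
and \eqref{eq:modes} show that $z$ lies in the radical $D_{\min}$ of $\omega_0$. Hence $u\in D^0$.

\emph{Step 3: perturbation.} By Steps 1 and 2, the maps $F^\pm(v,\theta)=(A_0\pm i)(v+E_0\theta)$ are isomorphisms $D_{\min}\oplus L^2(\Sigma)\to L^2$. They do not depend on $\eps$. We have
\begin{gather*}
(A_\eps\pm i)(v+E\theta)=F^\pm(v,\theta)+\chi_\eps Rv+K^\pm\theta,\\
K^\pm=(A_\eps-A)E+(AE-A_0E_0)\pm i(E-E_0).
\end{gather*}
By \eqref{eq:small}, the first two terms on the right form an isomorphism when $\eps$ is small. The operator $(A_\eps-A)E$ has finite rank, because $Ee_j$ is supported in $x\leq1/\rho_j$. So $K^\pm$ is compact by Lemma~\ref{lem:E}.

The left side therefore defines a Fredholm map of index zero. It is injective by Step~1, hence surjective, and so $A_\eps$ is self-adjoint on $D$. Since $A_\eps$ and $A$ have the same maximal domain and asymmetry form, $A_D$ is self-adjoint too. The bounded bijection $(v,\theta)\mapsto v+E\theta$ onto $D$ has a bounded inverse by the open mapping theorem. Finally, $D$ embeds compactly in $L^2$ by Proposition~\ref{prop:closure} and Lemma~\ref{lem:E}.
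\end{proof}

Fix a real number $z_0$ in the resolvent set of $A_D$. For $u\in D_{\max}$ let $u^D=(A_D-z_0)^{-1}(A^*-z_0)u$, and define
\begin{equation}\label{eq:gammaedge}
\Gamma_0u=-\sum_j[u_j,\phi_j](0)\,e_j,\qquad\Gamma_1u=\sum_j[u^D_j,k_j](0)\,e_j.
\end{equation}
Replacing $u$ by $u^D$ in the second trace is the regularization of Vi\v{s}ik and Grubb~\cite{Gr}. The abstract part of the next proof follows Posilicano~\cite{Po}.

\begin{proof}[Proof of Theorem~\ref{thm:ext} for $\alpha>-1$]
By Proposition~\ref{prop:reference}, $\Gamma_1:D_{\max}\to L^2(\Sigma)$ is bounded, and $u^D-E\Gamma_1u\in D_{\min}$. We claim that
\begin{equation}\label{eq:dual}
\la\Gamma_0u,\theta\ra=-\omega(u,E\theta).
\end{equation}
Fix $j$ and let $f(x)=\la u(x),w_0e_j\ra$. Since $\|\cV(x)w_0e_j\|=O(x^{-2})$ and $u,Pu\in L^2$, both $f$ and $x^2f''$ are square integrable. The Sobolev inequality on $(x,2x)$ then gives $|f|+x|f'|=o(x^{-1/2})$. By \eqref{eq:pointwise}, $[u,w_0E_1e_j](0)=0$. So $[u_j,\phi_j](0)$ exists and equals $\omega(u,Ee_j)$. As $E$ is bounded, $\Gamma_0$ is a bounded map into $L^2(\Sigma)$ and \eqref{eq:dual} holds. In particular $\ker\Gamma_0$ is the $\omega$-orthogonal complement of $D$, which is $D$.

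The form $\omega$ vanishes on $D$ and on $\ker(A^*-z_0)$, and $u-u^D$ lies in the latter space. Therefore
\[
\omega(u,v)=\omega(u^D,v)+\omega(u,v^D)=\omega(E\Gamma_1u,v)+\omega(u,E\Gamma_1v),
\]
which is \eqref{eq:green} by \eqref{eq:dual}.

It remains to prove surjectivity. We have $(\Gamma_0,\Gamma_1)E\theta=(0,\theta)$. Let $G:L^2(\Sigma)\to L^2$ be the adjoint of $\Gamma_1(A_D-z_0)^{-1}$, so that
\[
\la(A_D-z_0)v,G\xi\ra=\la\Gamma_1v,\xi\ra,\qquad v\in D.
\]
Taking $v\in D_{\min}$ shows that $G\xi\in\ker(A^*-z_0)$, so $\Gamma_1G\xi=0$. Taking $v=E\theta$ then gives $\omega(E\theta,G\xi)=\la\theta,\xi\ra$, so $\Gamma_0G\xi=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Now $0<\nu<1$. By \eqref{eq:solutions} and the relation $(k_j/\phi_j)'=-\phi_j^{-2}$, as $x\to0$,
\[
\phi_j\sim\zeta\rho_j^{\nu-1}x^{1/2+\nu},\qquad k_j\sim(2\nu\zeta)^{-1}\rho_j^{1-\nu}x^{1/2-\nu}.
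\]
For $u\in D_{\max}$, l'H\^opital's rule applied to $(u_j/\phi_j)/(k_j/\phi_j)$ gives $u_j/k_j\to-[u_j,\phi_j](0)$. For $u\in D$ this limit is zero, and the same rule applied to $(u_j/k_j)/(\phi_j/k_j)$ gives $u_j/\phi_j\to[u_j,k_j](0)$. With $\Lambda e_j=\rho_je_j$, we conclude that
\[
a_-=(2\nu\zeta)^{-1}\Lambda^{1-\nu}\Gamma_0\ \text{ on }D_{\max},\qquad a_+=\zeta\Lambda^{\nu-1}\Gamma_1\ \text{ on }D=\ker\Gamma_0.
\]
Since $bs=1-\nu$, the operators $\Lambda^{\pm(1-\nu)}$ are isomorphisms $L^2(\Sigma)\to H^{\mp s}(\Sigma)$. The claims follow from Theorem~\ref{thm:ext} and Proposition~\ref{prop:reference}.
\end{proof}

\section{Proofs of the one-dimensional estimates}\label{sec:proofs}

Both proofs use variation of constants. Let $\phi,k$ be real solutions of $Tf=0$ with $[\phi,k]=1$. For a test function $f$ and $F=Tf$,
\begin{equation}\label{eq:voc}
f=k\int_0^x\phi F-\phi\int_0^xkF,\qquad f'=k'\int_0^x\phi F-\phi'\int_0^xkF,\qquad\int_0^xkF=-\int_x^\infty kF.
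\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Either $m\equiv0$, or $x^{2\alpha}m=x^{-p}a(x)$ with $a$ analytic and $a(0)\neq0$. So $\gamma$ exists. It is infinite exactly when $m\not\equiv0$ and $p>2$. Otherwise $x^2V=\gamma+O(x^\beta)$ for some $\beta>0$.

Suppose that $\gamma$ is finite. If $Tf=0$, the vector $Y=(f,xf')$ solves
\[
xY'=\left(\begin{pmatrix}0&1\\\gamma&1\end{pmatrix}+O(x^\beta)\right)Y.
\]
The constant matrix has eigenvalues $\frac12\pm\sqrt{\gamma+1/4}$, and Gronwall's inequality in the variable $-\log x$ gives (1). For $\gamma<3/4$ this implies the limit circle case. For $\gamma=3/4$ the eigenvalues are distinct and the error is integrable with respect to $dx/x$. Levinson's theorem~\cite[Chapter~3, Theorem~8.1]{CL} then provides a solution $f\sim x^{-1/2}$, which is not square integrable. If $3/4<\gamma\leq+\infty$, then $V\geq\frac34x^{-2}$ near $0$, which implies the limit point case~\cite[Theorem~X.10]{RS}.

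Suppose that $\gamma=-\infty$, and put $Q=-V$. Then $Q\asymp x^{-p}$, and $Q^{-1/4}(Q^{-1/4})''=O(x^{p/2-2})$ is integrable near $0$. Under this condition the Liouville--Green theorem~\cite[Chapter~6, Theorem~2.2]{Ol} gives a basis of solutions $Q^{-1/4}\exp(\pm i\int Q^{1/2})(1+r_\pm)$ with $r_\pm$ and $Q^{-1/2}r_\pm'$ bounded. So every solution satisfies
\begin{equation}\label{eq:wkb}
f=O(x^{p/4}),\qquad f'=O(x^{-p/4}).
\end{equation}
This is the limit circle case, and (2) is proved.

For (3), first let $\gamma>-1/4$. For small $\eps$, Hardy's inequality gives
\[
\|f'\|^2\leq C\la Tf,f\ra\leq C\eps\|Tf\|\|f'\|.
\]
If $-\infty\leq\gamma\leq-1/4$, insert either (1) with $\delta=1/8$ or \eqref{eq:wkb} into the formula for $f'$ in \eqref{eq:voc}. The Cauchy--Schwarz inequality gives $|f'(x)|\leq Cx^{1/4}\|Tf\|$ in both cases, and (3) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
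Let $T=B+\lambda x^{2\alpha}$ with $\lambda\in\R$ fixed. Fix also $a\geq1$ and a small $\delta>0$. By \eqref{eq:solutions} and Lemma~\ref{lem:scalar}(1), we can choose $\phi,k$ with
\[
|\phi|\leq Cx^{1/2+\nu_0},\qquad|k|\leq Cx^{1/2-\nu_0-\delta}\qquad\text{on }(0,a].
\]
Apply the Cauchy--Schwarz inequality in \eqref{eq:voc}, integrating $kF$ over $(0,x)$ if $\nu_0<1$ and over $(x,\infty)$ if $\nu_0\geq1$. For $f\in C_c^\infty(0,a)$ this gives
\begin{equation}\label{eq:near0}
|f(x)|\leq Cx^{3/2-\delta}\|Tf\|,\qquad0<x\leq a.
\end{equation}
Since $-2\alpha<\sigma<2$, the lemma follows for each fixed $j$. It remains to obtain a uniform constant for $\lambda_j\geq1$.

Take $\lambda=1$. Then $k$ can be chosen to decay exponentially, so \eqref{eq:near0} holds for all $f\in C_c^\infty(0,\infty)$. As in the separation theory of Everitt and Giertz~\cite{EG}, we pair $Tf$ with the potential term:
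\[
\re\la Tf,x^{2\alpha}f\ra=\|x^\alpha f'\|^2+\|x^{2\alpha}f\|^2+\big(\kappa-\alpha(2\alpha-1)\big)\|x^{\alpha-1}f\|^2.
\]
We have $x^{\alpha-1}=o(x^{2\alpha})$ at infinity. So for large $a$, the part of the last term over $(a,\infty)$ is at most $\frac12\|x^{2\alpha}f\|^2$ in absolute value. Since $\alpha-1>-2$, the part over $(0,a)$ is at most $C\|Tf\|^2$ in absolute value by \eqref{eq:near0}. Hence $\|x^{2\alpha}f\|\leq C\|Tf\|$. Using \eqref{eq:near0} on $(0,1)$ and $x^{-\sigma}\leq x^{2\alpha}$ on $(1,\infty)$, we also get $\|x^{-\sigma}f\|\leq C\|Tf\|$.

For $\lambda_j\geq1$, the substitution $t=\rho_jx$ turns $T_j$ into $\rho_j^2T$. The two bounds become
\[
\rho_j^{2b}\|x^{2\alpha}f\|+\rho_j^{2-\sigma}\|x^{-\sigma}f\|\leq C\|T_jf\|,
\]
and $\rho_j^{2-\sigma}\geq1$.
\end{proof}

\section*{Appendix A: Scalar curvature and the normal form}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
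The level sets of $x$ have shape operator $W=-\frac\alpha x\,\mathrm{id}+\frac12h_x^{-1}\p_xh_x$ and scalar curvature $x^{2\alpha}S_{h_x}$. The Gauss and Riccati equations give
\[
S=x^{2\alpha}S_{h_x}-2\p_x\tr W-(\tr W)^2-\tr(W^2)=x^{2\alpha}S_{h_x}-\frac{\alpha n(\alpha n+\alpha+2)}{x^2}+\frac{w_1}x,
\]
where $w_1$ is smooth up to $x=0$. The Riemannian volume is $\Theta^2dx\,dv_{h_0}$ with $\Theta=x^{-\alpha n/2}J$, and $\Delta=\Theta^{-2}\p_x\Theta^2\p_x+x^{2\alpha}\Delta_{h_x}$. Therefore
\[
-\Theta\Delta\Theta^{-1}=-\p_x^2+\frac{\Theta''}\Theta-x^{2\alpha}J\Delta_{h_x}J^{-1},\qquad\frac{\Theta''}{\Theta}=\frac{\alpha n(\alpha n+2)}{4x^2}-\frac{\alpha nJ'}{xJ}+\frac{J''}J.
\]
Adding $cS$ gives \eqref{eq:P}, with
\[
\kappa=\frac{\alpha n(\alpha n+2)}4-c\,\alpha n(\alpha n+\alpha+2)=\frac{\mu-1}4.\qedhere
\]
\end{proof}

\end{document}
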